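\documentclass[11pt,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.8cm]{geometry}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{proposition}[lemma]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\newtheorem{remark}[lemma]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\ep}{\varepsilon}
\newcommand{\Reg}{\operatorname{Reg}}
\newcommand{\Sing}{\operatorname{Sing}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\title{Optimal maps on Alexandrov spaces:\\ a necessary and sufficient condition}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We show that on a finite dimensional Alexandrov space, Monge's problem for the quadratic cost is solvable for every target if and only if the initial measure vanishes on DC hypersurfaces. Any one absolutely continuous target suffices as a test. For an arbitrary initial measure, we determine the exact dimension along which the mass splits.
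\end{abstract}

\section{Introduction}

This paper identifies the initial measures on an Alexandrov space for which Monge's problem can be solved, and describes the optimal plans issuing from all the others. We first fix the terminology. Throughout, $(X,d)$ is a complete Alexandrov space of finite dimension $n\ge1$ with curvature bounded below. It may be noncompact and may have a boundary. The cost is $c=d^2/2$, except in the last section. Given Borel probability measures $\mu,\nu$ on $X$, Monge's problem is to minimize
$$\int_X c(x,F(x))\,d\mu(x)$$
over the Borel maps $F$ with $F_\sharp\mu=\nu$. Kantorovich's problem is to minimize $\int c\,d\pi$ over the plans $\pi$, that is, the measures on $X\times X$ with marginals $\mu$ and $\nu$. We call the target $\nu$ \emph{admissible} if some plan has finite cost. We write $\pi_x$ for the conditional measures of $\pi$ given the first coordinate. Thus $\pi$ is induced by a map exactly when almost every $\pi_x$ is a Dirac mass.

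For absolutely continuous $\mu$, the optimal plan is unique and induced by a map. This is due to Brenier \cite{Br} in $\R^n$ and to McCann \cite{Mc} on Riemannian manifolds. Using a theorem of Zaj\'\i\v{c}ek \cite{Za}, Gangbo and McCann \cite{GM} observed that it is enough for $\mu$ to vanish on $c$--$c$ hypersurfaces, which are the graphs of differences of convex functions. Gigli \cite{Gi} proved that on a Riemannian manifold this condition is also necessary.

On Alexandrov spaces, Bertrand \cite{Be} proved existence and uniqueness of the optimal map for compactly supported measures with $\mu\ll\HH^n$. Later he treated measures vanishing on $c$--$c$ hypersurfaces in spaces without boundary, by means of Perelman's DC structure \cite{Pe} (see \cite{Be2} and the account in \cite{RS}). Rajala and Schultz \cite{RS} gave a different proof for measures vanishing on $(n-1)$-rectifiable sets. They left open whether vanishing on $c$--$c$ hypersurfaces characterizes the good initial measures. We show that it does.

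A function on an open subset of $X$ is \emph{DC} if it is locally a difference of two semiconcave functions. Such a function $G$ has a differential $D_xG$ on the tangent cone at every point. By a \emph{DC hypersurface} we mean a set of the form
$$\{x:\ G(x)=0,\ D_xG\not\equiv0\},\qquad G \text{ a DC function}.$$
Our first result reads as follows.

\begin{theorem}\label{main}
For a Borel probability measure $\mu$ on $X$, the following are equivalent.
\begin{itemize}
\item[(a)] $\mu$ vanishes on every DC hypersurface.
\item[(b)] Every semiconcave function is differentiable $\mu$-almost everywhere on its domain.
\item[(c)] For every admissible $\nu$, the optimal plan is unique and is induced by a map $F$.
\item[(d)] Monge's problem has a solution for at least one admissible $\nu\ll\HH^n$.
\end{itemize}
If they hold and $\nu$ has compact support, then $F(x)=\exp_x(-\nabla u(x))$ for $\mu$-almost every $x$, where $u$ is $c$-concave.
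\end{theorem}

\begin{remark}
By Proposition \ref{charts}, (a) is equivalent to the following: $\mu(\Sing X)=0$, and in every natural chart $\mu$ vanishes on the usual $c$--$c$ hypersurfaces. So (c)$\Rightarrow$(a) answers the question of \cite{RS}. The implication (d)$\Rightarrow$(a) is stronger: if (a) fails, then \emph{every} admissible absolutely continuous target is a counterexample.
\end{remark}

Theorem \ref{main} follows from a statement which requires nothing of $\mu$. For $0\le m<n$ we introduce the class of \emph{$m$-small} sets (Definition \ref{small}). A set of regular points is $m$-small exactly when it is covered by countably many sets which are $m$-dimensional DC graphs in natural charts. Choose Borel sets $D_0\subset\dots\subset D_{n-1}$, where $D_m$ has maximal $\mu$-measure among $m$-small Borel sets. Put $D_n=X$ and
$$m(x)=\min\{m:\ x\in D_m\}.$$
Up to a null set, this function depends only on $\mu$.

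\begin{theorem}\label{dim}
Let $\mu$ be any Borel probability measure on $X$, let $\nu$ be admissible, and let $\pi$ be an optimal plan. For $\mu$-almost every $x$:
\begin{itemize}
\item[(i)] $\pi_x$ is concentrated on a countably $\HH^{n-m(x)}$-rectifiable set, and is a Dirac mass if $m(x)=n$;
\item[(ii)] if $\nu\ll\HH^n$, then $\pi_x\ll\HH^{n-m(x)}$.
\end{itemize}
\end{theorem}

The obstacle to Gigli's argument in this setting is that one cannot simply prescribe a potential. There may be no geodesic in a given direction, and $c(\cdot,y)$ has no second order lower bound. Hence a small multiple of a semiconcave function need not be $c$-concave. We therefore construct no potential, and estimate volumes for a given one instead.

Let us mention some related work. In $\R^n$, the decomposition of a measure according to DC dimension is due to Aussedat \cite{Au}, who used it to describe the Wasserstein tangent cone. Caravenna and Daneri \cite{CD} proved that Lebesgue measure disintegrates on the $k$-dimensional faces of a convex function into measures equivalent to $\HH^k$. Part (ii) above is a statement of this type, in which $k$ is read from $\mu$ alone. Approximation by finitely many points, which we use, is a standard tool for such disintegration results. For absolutely continuous $\mu$, optimal maps are also known to exist under lower Ricci bounds \cite{GRS,CM}.

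Section 2 recalls the geometry we need and proves a covering theorem for the singularities of semiconcave functions. Section 3 contains the proofs of Theorems \ref{main} and \ref{dim}. In Section 4 we turn to other costs. In particular, we show that for $d^p$ with $p>1$ the equivalence of (a)--(d) holds in general exactly when $p\ge2$.

\section{Properties of Alexandrov spaces}

The facts recalled before Definition \ref{small} are standard; see \cite{BGP,BBI,OS,Pet,AKP}.

\paragraph{Tangent cones.} The tangent cone $T_x$ is an $n$-dimensional cone of nonnegative curvature. We write $o$ for its vertex, $|vw|$ for its distance, $|v|=|ov|$, and $\ip vw=|v||w|\cos\angle(v,w)$. The last quantity is $|w|$-Lipschitz in $v$. By the splitting theorem, $T_x=\R^\ell\times C$, where the cone $C$ contains no two opposite unit vectors. The point $x$ is regular if $\ell=n$ and singular otherwise. Any subspace $V\subset\R^\ell$ gives a splitting $T_x=V\times N$. We then write $w=(w^V,w^N)$, and the scalar product is the sum of those of the factors. In a finite dimensional cone of nonnegative curvature, every unit vector $a$ has a \emph{polar} vector $a^*$, with $|a^*|\le1$ and $\ip a\cdot+\ip{a^*}\cdot\ge0$ \cite[\S1.3]{Pet}.

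\paragraph{Geodesics.} Geodesics are minimizing and, unless otherwise stated, parametrized on $[0,1]$. We denote the initial velocity of $\gamma$ by $\dot\gamma$. The symbol $\log_xy$ stands for the initial velocity of any geodesic from $x$ to $y$, and statements involving it hold for every choice. Directions of geodesics are dense among unit vectors. If geodesics issuing from a fixed point converge, so do their initial velocities.

For each bounded subset of $X$ there is an integer $R\ge1$, larger than its diameter, such that for all $x,y,y',z$ in the subset
\begin{gather}
d(y,y')\le R\,|\log_xy\ \log_xy'|,\label{hinge}\\
c(z,y)-c(x,y)\le-\ip{\log_xy}{\log_xz}+R\,d(x,z)^2.\label{sc}
\end{gather}
We also set
$$\omega_x(r)=\frac1r\sup\big\{|\dot\gamma\,\dot\sigma|-d(\gamma(1),\sigma(1))\big\},$$
the supremum being over geodesics $\gamma,\sigma$ from $x$ of length at most $r$. Then $\omega_x(r)\to0$ as $r\to0$, as one sees from \eqref{hinge} and a finite net of geodesic directions. The sets $\{x:\omega_x(r)>s\}$ are projections of Borel sets of pairs of geodesics. They are therefore measurable for every Borel probability measure.

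\paragraph{Charts and volume.} A \emph{natural chart} is a map $\phi=(d_{p_1},\dots,d_{p_n})$, where $d_p=d(p,\cdot)$, given by a sufficiently good strainer $(p_i,q_i)$. It is bi-Lipschitz from an open set onto an open subset of $\R^n$. Near a regular point there are such charts with constants as close to $1$ as we wish, and $\HH^n(\Sing X)=0$. In a $k$-dimensional space of nonnegative curvature, a ball of radius $r$ has at most the Euclidean volume (Bishop's inequality). The measure $\HH^n$ on $T_x=V\times N$ is the product of the Hausdorff measures of the factors.

\paragraph{Semiconcave functions.} A locally Lipschitz function $f$ on an open set is \emph{semiconcave} if, locally, there is $\Lambda$ such that $f(\gamma(t))-\Lambda t^2$ is concave along unit speed geodesics. Its differential $D_xf:T_x\to\R$ is Lipschitz, concave and positively homogeneous. Locally,
\begin{equation}\label{taylor}
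f(z)-f(x)\le D_xf(\log_xz)+\Lambda\, d(x,z)^2 .
\end{equation}
The function $d_p$ is semiconcave off $p$. The functions $c(\cdot,y)$ are locally Lipschitz and semiconcave, uniformly for $y$ in a bounded set. If $\Phi=(\Phi_1,\dots,\Phi_m)$ has semiconcave components and $\Psi$ is concave on $\R^m$, then $\Psi\circ\Phi$ is DC. Indeed, $\Psi\circ\Phi+L\sum\Phi_i$ is locally semiconcave for large $L$.

Fix a countable dense set $P\subset X$. Given $\xi\in T_x$ and $\ep>0$, there are $p\in P\setminus\{x\}$, a rational $s\ge0$ and $\xi'\in T_x$ with
\begin{equation}\label{approx}
|\xi\xi'|<\ep,\qquad D_x(s\,d_p)\le-\ip{\xi'}{\cdot}.
\end{equation}
If $|\xi|=1$, we can take $s=|\xi'|=1$. To see this, choose $p$ near an interior point of a geodesic whose direction is close to that of $\xi$, and use the first variation formula.

\begin{definition}\label{small}
Let $f$ be semiconcave and $T_x=\R^\ell\times C$ as above. On $\R^\ell$ we have $D_xf=\min_{q\in Q}\ip q\cdot$ for a compact convex set $Q$. Let $V_x(f)\subset\R^\ell$ be the orthogonal complement of $Q-Q$. It is the largest subspace on which $D_xf$ is linear. We say that $f$ is \emph{differentiable} at $x$ if $\dim V_x(f)=n$. For $0\le m<n$ put
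$$\Sigma^m(f)=\{x:\ \dim V_x(f)\le m\}.$$
A set is \emph{$m$-small} if it is covered by countably many sets $\Sigma^m(f)$.
\end{definition}

For example, $\Sing X=\Sigma^{n-1}(0)$. The next definition isolates what we shall use about small sets.

\begin{definition}\label{thin}
A bounded set $E\subset X$ is \emph{thin of dimension $m<n$} if there are a bi-Lipschitz embedding $\Phi:E\to\R^m$, a function $H:E\to\R$, and for each $x\in E$
\begin{itemize}
\item a splitting $T_x=V_x\times N_x$ with $V_x$ Euclidean of dimension $m$,
\item an affine map $L_x:V_x\to\R^m$ which sends the unit ball into $[-7,7]^m$ and satisfies $|L_x\zeta-L_x\zeta'|\ge\frac12|\zeta-\zeta'|$,
\end{itemize}
such that for all $x,z\in E$ and all $\xi\in T_x$ with $|\xi|\le1$,
\begin{equation}\label{key}
H(z)-H(x)-\ip\xi{\log_xz}+d(x,z)^2\le L_x(\xi^V)\cdot(\Phi(z)-\Phi(x)).
\end{equation}
\end{definition}

No measurability is required. Subsets of thin sets are thin, and the closure of a thin set is compact and $\HH^n$-null.

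The following theorem is a version of Zaj\'\i\v{c}ek's theorem \cite{Za} which also applies at singular points. The use of distance functions with nonnegative multipliers is inspired by Perelman \cite{Pe}. For $f=0$, compare the rectifiability theorem of Li and Naber \cite{LN}.

\begin{theorem}\label{cover}
Every $m$-small set is covered by countably many thin sets of dimension at most $m$. Each of them can be chosen to have an $m$-small closure and to lie in a DC hypersurface.
\end{theorem}

\begin{proof}
Fix a semiconcave $f$ and a point $x$ with $m:=\dim V_x(f)<n$. We attach to $x$ some data from a countable list, and show that the points with the same data form a set of the required kind, of dimension $m$. Put $V=V_x(f)$ and write $T_x=V\times V'\times C$, where $V\times V'=\R^\ell$. Let $N=V'\times C$.

\emph{Step 1: a sharp maximum along $N$.} Let $q$ be in the relative interior of the set $Q$ of Definition \ref{small}. There are $\kappa,L>0$ such that for $w=(v,v',b)$,
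\begin{equation}\label{s1}
D_xf(w)-\ip qw\le-\kappa|v'|+L|b| .
\end{equation}
For a unit vector $a\in C$, the function $\ip a\cdot+\ip{a^*}\cdot$ is nonnegative on $C$. It is positive at $a$, since $a$ has no opposite. By compactness, a finite sum of such functions is at least $\kappa'|b|$ for all $b\in C$, with $\kappa'>0$. Multiply \eqref{s1} by a large integer $\theta$ and subtract a large multiple of this sum. We obtain vectors $\xi_1,\dots,\xi_r\in T_x$ with
\begin{equation}\label{s2}
\theta D_xf(w)-\sum_{j=1}^r\ip{\xi_j}w\le-(8n+1)|w^N|\qquad(w\in T_x).
\end{equation}

\emph{Step 2: the multipliers.} Let $e_1,\dots,e_m$ be an orthonormal basis of $V$. Applying \eqref{approx} to $-e_i$, we find $p_i\in P$ and $b_i\in V$ close to $e_i$ such that $\Phi_i=d_{p_i}$ satisfies
\begin{equation}\label{s3}
D_x\Phi_i(w)\le\ip{b_i}{w^V}+|w^N| .
\end{equation}
We may assume that the map $J:\R^m\to V$, $J\lambda=\sum\lambda_ib_i$, satisfies $\|J\|,\|J^{-1}\|\le2$. Put $\xi_0=3\sum b_i$, and apply \eqref{approx} to $\xi_0,\dots,\xi_r$ with total error at most $1/2$. By \eqref{s2}, we get a function $g=\theta f+\sum s_jd_{p'_j}$, with $s_j\ge0$ rational and $p'_j\in P\setminus\{x\}$, and a vector $\eta\in V$ such that
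\begin{equation}\label{s4}
D_xg(w)\le\ip\eta{w^V}-8n|w^N|,\qquad|\eta+\xi_0|\le\tfrac12 .
\end{equation}
For $\zeta\in V$ let $\lambda_x(\zeta)=J^{-1}(\zeta-\eta)$. If $|\zeta|\le1$, this vector is within distance $3$ of $(3,\dots,3)$, so it lies in $[0,6]^m$. Hence \eqref{s3} and \eqref{s4} give, with $\Phi=(\Phi_1,\dots,\Phi_m)$,
\begin{equation}\label{s5}
D_xg(w)+\lambda_x(\zeta)\cdot D_x\Phi(w)\le\ip\zeta{w^V}-|w^N|\qquad(|\zeta|\le1).
\end{equation}

\emph{Step 3: the sets $E$.} Choose an integer $\Lambda\ge1$ such that $g$ and the $\Phi_i$ satisfy \eqref{taylor} near $x$ with constant $\Lambda/(6n)$. Put $M=144n^2(\Lambda+1)$. Choose an open ball $W$ on which these inequalities hold, with centre $p_0\in P$, rational radius and diameter at most $1/(2M)$, such that $x$ lies in the concentric ball of half the radius. The data $(m,g,\Phi,\Lambda,W)$ range over a countable set. Let $E$ be the set of points having given data. Then $\overline E\subset W$.

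For $x\in E$, $z\in W$, $w=\log_xz$ and $|\zeta|\le1$, inequality \eqref{s5} yields
\begin{equation}\label{s6}
g(z)-g(x)+\lambda_x(\zeta)\cdot(\Phi(z)-\Phi(x))\le\ip\zeta{w^V}-|w^N|+\Lambda d(x,z)^2 .
\end{equation}
Taking $\zeta=-w^V/|w^V|$, or $\zeta=0$ if $w^V=0$, we get
\begin{equation}\label{s7}
g(z)-g(x)\le6\sum_i|\Phi_i(z)-\Phi_i(x)|-d(x,z)+\Lambda d(x,z)^2 .
\end{equation}
If $z\in E$ too, add the same inequality with $x$ and $z$ exchanged. Since $\Lambda d(x,z)\le1/2$, this gives $d(x,z)\le12n|\Phi(z)-\Phi(x)|$. So $\Phi$ is bi-Lipschitz on $E$, and $M|\Phi(z)-\Phi(x)|^2\ge(\Lambda+1)d(x,z)^2$ there. Set
$$H=g-M|\Phi-\Phi(p_0)|^2,\qquad L_x(\zeta)=-\lambda_x(\zeta)-2M(\Phi(x)-\Phi(p_0)).$$
If $|\xi|\le1$ and $\zeta=\xi^V$, then $\ip\zeta{w^V}-|w^N|\le\ip\xi w$. Expanding the square in $H$, we deduce \eqref{key} from \eqref{s6}. The conditions on $L_x$ follow from $\|J\|\le2$ and $2M|\Phi_i-\Phi_i(p_0)|\le1$ on $W$. Thus $E$ is thin.

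\emph{Step 4: the remaining claims.} By continuity, \eqref{s7} holds for $x\in\overline E$. At such a point,
$$D_xg(w)\le6\sum_i|D_x\Phi_i(w)|-|w| .$$
If a sum of concave homogeneous functions is linear, so is each term. Hence $D_xg$ and the $D_x\Phi_i$ are linear on $V_x(g+\sum\Phi_i)$. If this space had dimension larger than $m$, it would contain $w\ne o$ with $D_x\Phi(\pm w)=0$. Then $D_xg(w)$ and $D_xg(-w)$ would both be negative, which is absurd. So $\overline E\subset\Sigma^m(g+\sum\Phi_i)$.

Finally, consider the concave function
\begin{equation}\label{Psi}
\Psi(t)=\inf_{x\in E}\big\{H(x)+L_x(0)\cdot(t-\Phi(x))\big\},\qquad t\in\R^m .
\end{equation}
By \eqref{key} with $\xi=o$, the DC function $G=H-\Psi\circ\Phi$ on $W$ vanishes on $E$. The function $M|\Phi-\Phi(p_0)|^2+\Psi\circ\Phi$ is $8m$-Lipschitz on $W$. So for $x\in E$ and a unit vector $w\in N_x$, \eqref{s4} gives $D_xG(w)\le-8n+8m<0$.
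\end{proof}

In particular, semiconcave functions are differentiable $\HH^n$-almost everywhere. Also, every $m$-small set lies in a $\sigma$-compact $m$-small set. Consequently, every $m$-small set is contained in $D_m$ up to a $\mu$-null set.

We now compare small sets with the classical notions. A \emph{DC$_m$ graph} in $\R^n$ is the graph, in some linear coordinates, of a map $\R^m\to\R^{n-m}$ whose components are differences of convex functions. For $m=n-1$ these are the $c$--$c$ hypersurfaces.

\begin{proposition}\label{charts}
\begin{itemize}
\item[(1)] A set is $(n-1)$-small if and only if it is covered by countably many DC hypersurfaces.
\item[(2)] The preimage of a DC$_m$ graph under a natural chart is $m$-small. Every $m$-small subset of $\Reg X$ is covered by countably many such preimages.
\end{itemize}
\end{proposition}

\begin{proof}
Let $G_i=f_i-g_i$ be finitely many differences of semiconcave functions, all vanishing at $x$. Let $f=f_0+\sum\min(f_i,g_i)$ with $f_0$ semiconcave. On $V_x(f)$, the functions $D_xf_0$ and $\min(D_xf_i,D_xg_i)$ are linear. A concave homogeneous function which dominates a linear one is equal to it. Therefore
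\begin{equation}\label{van}
D_xG_i=0\quad\text{on }V_x(f).
\end{equation}
It follows that DC hypersurfaces are $(n-1)$-small. Together with Theorem \ref{cover}, this proves (1).

Next, let $\phi$ be a natural chart, written as $(\phi',\phi'')$ in the coordinates of a DC$_m$ graph $\{t''=\psi(t')\}$. Let the $G_i$ be the components of $\phi''-\psi(\phi')$, and let $f_0$ be the sum of the distance functions defining $\phi$. At a point $x$ of the preimage, $D_x\phi$ is linear on $V_x(f)$. It is injective there, since $\phi$ is bi-Lipschitz. By \eqref{van}, $D_x\phi'(w)=0$ implies $D_x\phi(w)=0$ for $w\in V_x(f)$. Hence $\dim V_x(f)\le m$.

For the converse, we return to Step 2 above, with $x$ regular. Complete $e_1,\dots,e_m$ to an orthonormal basis of $T_x$. Points near $x$ on geodesics with directions close to $\mp e_i$ form a strainer. We can thus choose $p_1,\dots,p_n\in P$ so that $\phi=(d_{p_1},\dots,d_{p_n})$ is a natural chart on $W$, and add these points to the data. Let $i>m$. For small $\ep>0$ and $x,z\in E$,
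$$\ep\,(d_{p_i}(z)-d_{p_i}(x))\le-\ip\xi{\log_xz}+d(x,z)^2,\qquad\xi=\ep\log_xp_i/d(x,p_i).$$
By \eqref{key}, the construction \eqref{Psi} applies to $H+\ep d_{p_i}$. It gives a concave function $\Psi_i$ with $H+\ep d_{p_i}=\Psi_i\circ\Phi$ on $E$. So $d_{p_i}=\ep^{-1}(\Psi_i-\Psi)\circ\Phi$ on $E$, and $\phi(E)$ lies in a DC$_m$ graph. Since a DC graph is contained in DC graphs of all higher dimensions, (2) follows.
\end{proof}

\section{Optimal maps on an Alexandrov space}

We proceed in four steps. We first recall how potentials are obtained from an optimal plan. Their differentiability then bounds the splitting from above. The third step, which is the main one, shows that a set of positive volume cannot be transported to a thin set without large fibres. The two theorems are deduced in the last step.

\subsection{Kantorovich potentials}

For admissible $\nu$, an optimal plan exists, and the support $\Gamma$ of any optimal plan is $c$-cyclically monotone \cite[Theorems 4.1 and 5.10]{Vi}. We call a real function \emph{$c$-concave} if it is an infimum of functions $c(\cdot,y)+\text{const}$. The next lemma is the classical construction of Rockafellar and R\"uschendorf.

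\begin{lemma}\label{pot}
For every bounded set $Y$ there is a semiconcave, $c$-concave function $u$ on $X$ such that $x$ minimizes $c(\cdot,y)-u$ whenever $(x,y)\in\Gamma$ and $y\in Y$.
\end{lemma}

\begin{proof}
We may assume that $\Gamma\cap(X\times Y)$ contains a point $(x_0,y_0)$. Put
$$u(z)=\inf\sum_{i=0}^N\big(c(x_{i+1},y_i)-c(x_i,y_i)\big),\qquad x_{N+1}=z,$$
where the infimum is over finite chains in $\Gamma\cap(X\times Y)$ starting at $(x_0,y_0)$. Cyclical monotonicity gives $u(x_0)=0$. The competing functions of $z$ are locally uniformly Lipschitz and semiconcave, so $u$ is finite and semiconcave. Adding $(x,y)$ to a chain shows that $u(z)\le u(x)+c(z,y)-c(x,y)$.
\end{proof}

\subsection{An upper bound on the splitting}

\begin{lemma}\label{upper}
Let $u$ be semiconcave, and let $Y_x$ be the set of points $y$ such that $x$ minimizes $c(\cdot,y)-u$. Then $Y_x$ is countably $\HH^k$-rectifiable with $k=n-\dim V_x(u)$. If $u$ is differentiable at $x$ and $y\in Y_x$, then $\log_xy=-\nabla u(x)$. In that case $y$ and the geodesic from $x$ to $y$ are unique.
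\end{lemma}

\begin{proof}
For $y\in Y_x$, \eqref{sc} gives $D_xu\le-\ip{\log_xy}\cdot$. Both sides are linear on $V=V_x(u)$, so they agree there. Thus $(\log_xy)^V$ is the same for all $y\in Y_x$ and all geodesics. By \eqref{hinge}, $Y_x$ is a locally Lipschitz image of a subset of the $k$-dimensional factor $N$.
\end{proof}

\subsection{A lower bound on the splitting}

In this subsection, $E$ is a nonempty thin set of dimension $m$, $K=\overline E$, $k=n-m\ge1$, and $u$ is a continuous function on $K$. The function
$$\psi(y)=\min_{x\in K}\{c(x,y)-u(x)\}$$
is semiconcave. Let $X'$ be the set where it is differentiable, which has full $\HH^n$-measure. If $x$ realizes the minimum for $y$, then $y$ minimizes $c(x,\cdot)-\psi$. By Lemma \ref{upper}, each $y\in X'$ has a unique minimizer $x(y)\in K$, joined to $y$ by a unique geodesic. We denote by $y_t$ the point at time $t$ on the geodesic from $x(y)$ to $y$. By uniqueness, $x(y)$ and $y_t$ depend continuously on $y\in X'$.

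\begin{proposition}\label{fibre}
Assume that $\omega_x(1/i)\to0$ as $i\to\infty$, uniformly for $x\in E$. If $A\subset X'$ is compact and $\HH^n(A)>0$, then there is $x\in K$ with
$$\HH^k\big(\{y\in A:\ x(y)=x\}\big)>0 .$$
\end{proposition}

The proof needs three lemmas. Let $R$ be as in \eqref{hinge}--\eqref{sc} for a bounded set containing all geodesics between points of $K\cup A$. Let $E_1\subset E_2\subset\cdots$ be finite subsets of $E$ whose union is dense in $K$. For $x\in E_j$ put
\begin{align*}
A_j(x)&=\{y\in A:\ x\text{ minimizes }c(\cdot,y)-u\text{ on }E_j\},\\
\Xi_j(x)&=\{\dot\gamma/R:\ \gamma\text{ a geodesic from $x$ to a point of }A_j(x)\}.
\end{align*}
The set $\Xi_j(x)$ is a compact subset of the unit ball of $T_x$. We shall use the following obvious fact:
\begin{equation}\label{lim}
\text{if } y_j\in A_j(x_j),\ y_j\to y\text{ and }x_j\to x,\text{ then } y\in A \text{ and } x=x(y).
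\end{equation}

\begin{lemma}[Large slices]\label{slice}
There is $\delta>0$ with the following property. For every $j$ there are $x_j\in E_j$ and $\zeta_j\in V_{x_j}$ such that the set
$$\Omega_j=\{a\in N_{x_j}:\ (\zeta_j,a)\in\Xi_j(x_j)\}$$
satisfies $\HH^k(\Omega_j)\ge\delta$.
\end{lemma}

\begin{proof}
Put $U=H+u/R$. For $x\in E_j$ consider the polytope
$$Q_j(x)=\{q\in[-7,7]^m:\ U(z)-U(x)\le q\cdot(\Phi(z)-\Phi(x))\text{ for all }z\in E_j\}.$$
Since $\Phi$ is injective, two of these polytopes meet only inside a hyperplane. Hence $\sum_x\HH^m(Q_j(x))\le14^m$. (If $m=0$, then $E$ is a single point and this is trivial.)

Let $\xi\in\Xi_j(x)$ correspond to $y\in A_j(x)$. For $z\in E_j$, \eqref{sc} gives
$$\frac{u(z)-u(x)}R\le\frac{c(z,y)-c(x,y)}R\le-\ip\xi{\log_xz}+d(x,z)^2 .$$
By \eqref{key}, it follows that $L_x(\xi^V)\in Q_j(x)$. So the projection of $\Xi_j(x)$ to $V_x$ has measure at most $2^m\HH^m(Q_j(x))$.

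By \eqref{hinge}, $A_j(x)$ is an $R^2$-Lipschitz image of $\Xi_j(x)$. Let $s_j$ be the supremum of the $\HH^k$-measures of all the slices, over $x\in E_j$ and $\zeta\in V_x$. The sets $A_j(x)$ cover $A$, so Fubini's theorem gives
$$\HH^n(A)\le R^{2n}\sum_{x\in E_j}\HH^n(\Xi_j(x))\le R^{2n}\,28^m s_j .\qedhere$$
\end{proof}

The first assertion of the next lemma is essentially Petrunin's contraction estimate \cite{Pet2}. We include a direct proof.

\begin{lemma}\label{short}
For $y,y'\in A$ and $0<t<1$ we have $d(y,y')\le t^{-2R}d(y_t,y'_t)$. Moreover, up to an $\HH^n$-null set, $A$ is a countable union of sets on which $y\mapsto y_t$ is Lipschitz.
\end{lemma}

\begin{proof}
Let $x=x(y)$ and $x'=x(y')$. Then $c(x,y)+c(x',y')\le c(x,y')+c(x',y)$. For any three points, $c(a,b)\le c(a,z)/t+c(z,b)/(1-t)$, with equality when $z$ is at time $t$ on a geodesic from $a$ to $b$. Use the equality on the left-hand side and the inequality on the right-hand side. This gives
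\begin{equation}\label{mon}
c(x,y_t)+c(x',y'_t)\le c(x,y'_t)+c(x',y_t).
\end{equation}
Put $\rho(t)=c(y_t,y'_t)$. Let $v,v'$ be the forward velocities of the two geodesics at time $t$. Let $w\in T_{y_t}$ and $w'\in T_{y'_t}$ be the initial velocities of one geodesic between $y_t$ and $y'_t$, run in the two directions. The vector $\log_{y_t}x$ is opposite to $tv$, and likewise for $x'$. So \eqref{mon} and \eqref{sc} yield
$$0\le t\big(\ip vw+\ip{v'}{w'}\big)+4R\rho(t).$$
Let $z$ be the midpoint of the connecting geodesic. Then $\rho(s)\le2c(y_s,z)+2c(y'_s,z)$, with equality at $s=t$. By \eqref{sc}, the upper right derivative of $\rho$ at $t$ is at most $-\ip vw-\ip{v'}{w'}\le4R\rho(t)/t$. Gronwall's lemma proves the first claim.

Thus $y_t\mapsto y$ is a well defined Lipschitz map from a compact subset of $X$ onto $A$. By the area formula, applied in charts \cite[3.2.2, 3.2.3]{Fe}, its domain is the union of a set with $\HH^n$-null image and of countably many sets on which it is bi-Lipschitz.
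\end{proof}

The last lemma is a form of a classical degree argument.

\begin{lemma}\label{degree}
Let $\Omega$ be a compact subset of a $k$-dimensional Alexandrov space, with $\HH^k(\Omega)>0$. Let $e_i:\Omega\to(Y_i,d_i)$ be $R$-Lipschitz maps to metric spaces such that $d_i(e_i(a),e_i(b))\ge|ab|-\ep_i$, where $\ep_i\to0$. Then $\HH^k(e_i(\Omega))>0$ for large $i$.
\end{lemma}

\begin{proof}
Let $\ep>0$. Use a $2$-bi-Lipschitz chart at a regular density point, pass to a subset and rescale. We may then assume that $\Omega\subset I=[0,1]^k$, that $\HH^k(I\setminus\Omega)<\ep$, that $e_i$ is $2R$-Lipschitz, and that $d_i(e_i(a),e_i(b))\ge\frac12|a-b|-o(1)$.

Fix a finite $\ep$-net in $\Omega$. For large $i$, the map $e_i(a)\mapsto a$ is well defined and $4$-Lipschitz on the image of the net. Extend it to a $4\sqrt k$-Lipschitz map $f:Y_i\to\R^k$. The map $\tau=f\circ e_i-\mathrm{id}$ is $C$-Lipschitz on $\Omega$, with $C=C(k,R)$, and vanishes on the net. So its components are bounded by $C\ep$. Extend them to $I$, keeping this bound and the Lipschitz constant.

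For $b\in[C\ep,1-C\ep]^k$, the map $a\mapsto b-\tau(a)$ has a fixed point in $I$, by Brouwer's theorem. Hence $(\mathrm{id}+\tau)(I)$ contains this cube. The image of $I\setminus\Omega$ has measure at most $C'(k,R)\,\ep$. If $\ep$ was chosen small enough, $f(e_i(\Omega))=(\mathrm{id}+\tau)(\Omega)$ therefore has positive measure.
\end{proof}

\begin{proof}[Proof of Proposition \ref{fibre}]
Put $t_i=1/(Ri)$. By Lemma \ref{short}, after replacing $A$ by a compact subset of positive measure, we may assume that for each $i\ge2$ the set $A$ is a countable union of sets on which $y\mapsto y_{t_i}$ is Lipschitz.

Take $x_j,\zeta_j,\Omega_j$ from Lemma \ref{slice}. For $a\in\Omega_j$, let $\gamma_{j,a}$ be the geodesic from $x_j$ with initial velocity $R(\zeta_j,a)$. By \eqref{hinge}, the maps $a\mapsto\gamma_{j,a}$ are uniformly Lipschitz for the supremum distance. With $\ep_i=\sup_{x\in E}\omega_x(1/i)$, we have
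\begin{equation}\label{twoside}
|ab|-\ep_i\le i\,d\big(\gamma_{j,a}(t_i),\gamma_{j,b}(t_i)\big)\le R\,|ab|\qquad(a,b\in\Omega_j).
\end{equation}

We now use the compactness theorems of Gromov and Arzel\`a--Ascoli. Along a subsequence, $x_j\to x\in K$, and the cones $N_{x_j}$ converge to an Alexandrov space $N$ of dimension at most $k$. Moreover, the sets $\Omega_j$ converge to a compact set $\Omega\subset N$, and the maps $a\mapsto\gamma_{j,a}$ converge to a map $a\mapsto\gamma_a$ on $\Omega$. The limit map still satisfies \eqref{twoside}.

We have $\HH^k(\Omega)>0$. Otherwise $\Omega$ could be covered by finitely many open balls with $\sum r_l^k$ arbitrarily small. For large $j$, the set $\Omega_j$ would be covered by balls of radii $2r_l$, and Bishop's inequality would contradict $\HH^k(\Omega_j)\ge\delta$. In particular $\dim N=k$.

By \eqref{lim}, the set $Y=\{\gamma_a(1):a\in\Omega\}$ lies in $\{y\in A:x(y)=x\}$, and $\gamma_a(t)=(\gamma_a(1))_t$. Apply Lemma \ref{degree} to the maps $a\mapsto\gamma_a(t_i)$, with values in $(X,i\,d)$. It shows that $\{y_{t_i}:y\in Y\}$ has positive $\HH^k$-measure for large $i$. This set is a countable union of Lipschitz images of subsets of $Y$. Hence $\HH^k(Y)>0$.
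\end{proof}

\subsection{Existence, uniqueness and their converse}

\begin{proof}[Proof of Theorem \ref{dim}]
Let $Y_1\subset Y_2\subset\cdots$ be balls exhausting $X$, and let $u_i$ be the corresponding functions from Lemma \ref{pot}. For almost every $x$, the measure $\pi_x$ is concentrated on $\Gamma_x=\{y:(x,y)\in\Gamma\}$.

(i) The set $\Sigma^m(u_i)$ lies in $D_m$ up to a $\mu$-null set. Hence $\dim V_x(u_i)\ge m(x)$ for all $i$ and almost every $x$. Now apply Lemma \ref{upper} to the increasing sets $\Gamma_x\cap Y_i$.

(ii) There is nothing to prove where $m(x)=n$. For $m<n$, the set $D_m$ is covered by countably many thin sets of dimensions $m'\le m$, and $\pi_x\ll\HH^{n-m'}$ implies $\pi_x\ll\HH^{n-m}$. By Egorov's theorem, $\mu$-almost all of $X$ is covered by countably many sets on which $\omega_x(1/i)\to0$ uniformly. It therefore suffices to take $E$, $K$, $k$ as in Proposition \ref{fibre}, and to prove that $\pi_x\ll\HH^k$ for almost every $x\in K$.

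Consider the Borel set
$$Z=\Big\{(x,y)\in K\times X:\ \limsup_{l\to\infty}2^{lk}\,\pi_x(B(y,2^{-l}))=\infty\Big\}.$$
By the density theorems for Hausdorff measures \cite[2.10.19]{Fe}, each section $Z_x$ is $\HH^k$-null, and $\pi_x\ll\HH^k$ on its complement. So we must show that $\pi(Z)=0$.

If not, there are $i$ and a compact set $Z'\subset Z\cap\Gamma\cap(X\times Y_i)$ with $\pi(Z')>0$. Take $u=u_i|_K$. The second projection of $Z'$ has positive $\nu$-measure, hence positive $\HH^n$-measure. It therefore contains a compact set $A\subset X'$ with $\HH^n(A)>0$. If $(x,y)\in Z'$ and $y\in A$, then $x=x(y)$ by Lemma \ref{pot}. Consequently $\{y\in A:x(y)=x\}\subset Z_x$ for every $x\in K$. This contradicts Proposition \ref{fibre}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
By Proposition \ref{charts}(1) and the definition of small sets, (a) and (b) are both equivalent to $\mu(D_{n-1})=0$.

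Assume that this holds. By Theorem \ref{dim}(i), every optimal plan is induced by a map. The average of two optimal plans is optimal, so their maps agree almost everywhere. This is (c). If $\nu$ has compact support, Lemmas \ref{pot} and \ref{upper} give the formula for $F$.

Next, (c) implies (d), because an admissible absolutely continuous target always exists. It suffices to spread the mass at each point $x$ uniformly over $B(x,1)$.

Assume (d). Since $\nu$ has no atoms and is an image of $\mu$, the measure $\mu$ has no atoms either. For a nonatomic initial measure on a Polish space and a continuous nonnegative cost, Monge's infimum equals Kantorovich's minimum \cite{Pr}. So the solution of Monge's problem induces an optimal plan. Its conditional measures are Dirac masses, and Theorem \ref{dim}(ii) forces $m(x)=n$ almost everywhere.
\end{proof}

\section{Generalization to other costs}

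Let now $c=h(d)$, where
$$h\in C^1[0,\infty)\cap C^2(0,\infty),\qquad h(0)=h'(0)=0,\qquad h''>0\text{ on }(0,\infty).$$
Admissibility and conditions (c), (d) are understood for this cost.

\begin{theorem}\label{costs}
Conditions (a), (b) and (d) are equivalent, and they follow from (c). If $h''$ is bounded near $0$, all four are equivalent. For $h(t)=t^p$ with $1<p<2$, there is a measure on $\R^2$ which satisfies (a) but not (c).
\end{theorem}

\begin{proof}
The proofs of (a)$\Leftrightarrow$(b) and (c)$\Rightarrow$(d) are unchanged. Put
$$\xi_x(y)=h'(d(x,y))\,\frac{\log_xy}{d(x,y)},\qquad\xi_x(x)=o.$$
This vector determines $y$. Call $(W,Y)$ a \emph{separated pair} if $W$ is a closed ball and $Y$ is a bounded set disjoint from the concentric ball of three times the radius. On compact subintervals of $(0,\infty)$, both $h'$ and $h''$ lie between positive constants. So for a separated pair, the functions $c(\cdot,y)$, $y\in Y$, are uniformly semiconcave near $W$. Moreover, there is $R$ such that for $x,z\in W$ and $y,y'\in Y$,
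\begin{equation}\label{gen}
\begin{gathered}
|\xi_x(y)|\le R,\qquad d(y,y')\le R\,|\xi_x(y)\,\xi_x(y')|,\\
c(z,y)-c(x,y)\le-\ip{\xi_x(y)}{\log_xz}+R\,d(x,z)^2 .
\end{gathered}
\end{equation}

\emph{Sufficiency.} Assume (b), and let $\pi$ be an optimal plan with support $\Gamma$. Along unit speed geodesics in a bounded set, $\rho=d(\cdot,y)$ satisfies $(h\circ\rho)''\le h''(\rho)+Ch'(\rho)/\rho$ where $\rho>0$. If $h''$ is bounded near $0$, then uniform semiconcavity and the last inequality in \eqref{gen} hold on all bounded sets. The arguments of Lemmas \ref{pot} and \ref{upper} then show that $\Gamma_x$ is a single point for almost every $x$, and (c) follows.

For general $h$, apply these arguments to a countable family of separated pairs. They show that for almost every $x$, the set $\Gamma_x\setminus\{x\}$ has at most one point. Let $S$ be the set of $x$ such that $\Gamma_x$ contains both $x$ and some $y\ne x$. At such a point, one of the locally Lipschitz potentials $u_i$ has directional derivatives bounded above both by $0$ and by $-\ip{\xi_x(y)}\cdot$. So it is not differentiable at $x$. By Rademacher's theorem \cite[\S2]{Be}, $\HH^n(S)=0$. If $\nu\ll\HH^n$, it follows that $\pi(\{(x,x):x\in S\})=0$. Then $\pi$ is induced by a map, which gives (d).

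\emph{Necessity.} Assume (d). As before, the solution $F$ induces an optimal plan $\pi$. Suppose that (a) fails, so that $\mu(\overline E)>0$ for some thin set $E$. Since $\nu(\overline E)=0$, we have $F(x)\ne x$ for almost every $x\in\overline E$. After shrinking $E$, we find a separated pair $(W,Y)$ with $K=\overline E\subset W$, and a compact set $Z\subset\Gamma\cap(K\times Y)$ which lies in the graph of $F$ and has positive $\pi$-measure.

Let $u$ be the potential associated with $Y$. The function $\psi$ of Section 3.3 is semiconcave off $K$, so the minimizer $x(y)$ is again unique for $\HH^n$-almost every $y$. Hence the second projection of $Z$ contains a compact set $A$ of positive volume on which $x(y)$ is well defined and $F(x(y))=y$. In particular, $y\mapsto x(y)$ is injective on $A$.

The proof of Lemma \ref{slice} uses only \eqref{gen}, with $\xi_x(y)$ in place of $\log_xy$. By Bishop's inequality, a shell $\{r\le|a|\le r+\ep\}$ in the unit ball of a cone $N_{x_j}$ has measure at most $C(k)\ep$. So $\Omega_j$ contains points $a_j,b_j$ with $|a_j|^2-|b_j|^2\ge\delta'$, where $\delta'>0$ is independent of $j$. They correspond to points $y_j,y'_j\in A_j(x_j)$ with
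$$h'(d(x_j,y_j))^2-h'(d(x_j,y'_j))^2\ge R^2\delta' .$$
By \eqref{lim}, a subsequence yields $y\ne y'$ in $A$ with $x(y)=x(y')$. This is a contradiction.

\emph{The example.} Let $1<p<2$, and choose $r<1/2$ with $2r^{p-1}>1$. Let $\mu$ be the image of the fair coin measure on $\{0,1\}^{\mathbb N}$ under
$$x(\alpha)=\sum_{j\ge1}\alpha_j\,(r^j,\kappa r^{pj}).$$
If two sequences first differ at place $j$, their images satisfy
$$|x_1-x'_1|\ge\frac{1-2r}{1-r}\,r^j,\qquad|x_2-x'_2|\le\frac{\kappa\, r^{pj}}{1-r^p}.$$
For small $\kappa>0$ we thus have $p|x_2-x'_2|\le|x-x'|^p$ on the support $K$ of $\mu$. By convexity, we also have $|z-x-e_2|^p\ge1-p(z_2-x_2)$. So with $u(z)=-pz_2$, each $x\in K$ minimizes $c(\cdot,y)-u$ on $K$, both for $y=x$ and for $y=x+e_2$. The plan sending half of the mass at $x$ to each of these two points is therefore optimal, and (c) fails.

To prove (b), it suffices by Zaj\'\i\v{c}ek's theorem \cite{Za} to show that $\mu$ vanishes on every curve $\{\ell_2=G(\ell_1)\}$, where $\ell_1,\ell_2$ are linear coordinates and $G$ is a difference of convex functions. Suppose that the set $\Omega$ of sequences mapped into this curve has positive measure. Chords between points coming from one cylinder of level $j$ become horizontal as $j\to\infty$. As $G$ is locally Lipschitz, $\ell_1(e_1)\ne0$. After restricting $\Omega$ to a small cylinder, $\ell_1$ is a strictly monotone function of $x_1$ there. Distinct subcylinders of the same level then project under $\ell_1$ into disjoint intervals.

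By the density theorem, there is $\delta>0$ such that, for large $j$, the set $\Omega$ has relative measure greater than $2/3$ in at least $\delta2^j$ cylinders of level $j$. Each of these contains a sequence which lies in $\Omega$ together with its two modifications at places $j+1$ and $j+2$. The two resulting chords have slopes $\kappa r^{(p-1)(j+1)}$ and $\kappa r^{(p-1)(j+2)}$. So $G'$ oscillates by at least $\delta'r^{(p-1)j}$ on the corresponding interval, with $\delta'>0$ independent of $j$. The variation of $G'$ on a fixed bounded interval is then at least $\delta\delta'(2r^{p-1})^j$ for all large $j$, which is impossible.
\end{proof}

\begin{remark}
We do not characterize the measures satisfying (c) for $1<p<2$. Also, Theorem \ref{dim} is proved only for the quadratic cost, on which Lemma \ref{short} relies.
\end{remark}

\begin{thebibliography}{99}
\bibitem{AKP} S. Alexander, V. Kapovitch, A. Petrunin, \emph{Alexandrov geometry: foundations}, Grad. Stud. Math. 236, AMS, 2024.
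\bibitem{Au} A. Aussedat, Locality of centred tangent cones in the Wasserstein space, arXiv:2508.10837.
\bibitem{Be} J. Bertrand, Existence and uniqueness of optimal maps on Alexandrov spaces, \emph{Adv. Math.} 219 (2008), 838--851.
\bibitem{Be2} J. Bertrand, \emph{Alexandrov, Kantorovitch et quelques autres}, Habilitation, Universit\'e Paul Sabatier, Toulouse, 2015.
\bibitem{Br} Y. Brenier, Polar factorization and monotone rearrangement of vector-valued functions, \emph{Comm. Pure Appl. Math.} 44 (1991), 375--417.
\bibitem{BBI} D. Burago, Yu. Burago, S. Ivanov, \emph{A course in metric geometry}, Grad. Stud. Math. 33, AMS, 2001.
\bibitem{BGP} Yu. Burago, M. Gromov, G. Perelman, A. D. Alexandrov spaces with curvature bounded below, \emph{Russian Math. Surveys} 47 (1992), no. 2, 1--58.
\bibitem{CD} L. Caravenna, S. Daneri, The disintegration of the Lebesgue measure on the faces of a convex function, \emph{J. Funct. Anal.} 258 (2010), 3604--3661.
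\bibitem{CM} F. Cavalletti, A. Mondino, Optimal maps in essentially non-branching spaces, \emph{Commun. Contemp. Math.} 19 (2017), 1750007.
\bibitem{Fe} H. Federer, \emph{Geometric measure theory}, Springer, 1969.
\bibitem{GM} W. Gangbo, R. J. McCann, The geometry of optimal transportation, \emph{Acta Math.} 177 (1996), 113--161.
\bibitem{Gi} N. Gigli, On the inverse implication of Brenier--McCann theorems and the structure of $(\mathcal P_2(M),W_2)$, \emph{Methods Appl. Anal.} 18 (2011), 127--158.
\bibitem{GRS} N. Gigli, T. Rajala, K.-T. Sturm, Optimal maps and exponentiation on finite-dimensional spaces with Ricci curvature bounded from below, \emph{J. Geom. Anal.} 26 (2016), 2914--2929.
\bibitem{LN} N. Li, A. Naber, Quantitative estimates on the singular sets of Alexandrov spaces, \emph{Peking Math. J.} 3 (2020), 203--234.
\bibitem{Mc} R. J. McCann, Polar factorization of maps on Riemannian manifolds, \emph{Geom. Funct. Anal.} 11 (2001), 589--608.
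\bibitem{OS} Y. Otsu, T. Shioya, The Riemannian structure of Alexandrov spaces, \emph{J. Differential Geom.} 39 (1994), 629--658.
\bibitem{Pe} G. Perelman, DC structure on Alexandrov space, preprint, 1994.
\bibitem{Pet} A. Petrunin, Semiconcave functions in Alexandrov's geometry, \emph{Surveys in Differential Geometry} XI, International Press, 2007, 137--201.
\bibitem{Pet2} A. Petrunin, Alexandrov meets Lott--Villani--Sturm, \emph{M\"unster J. Math.} 4 (2011), 53--64.
\bibitem{Pr} A. Pratelli, On the equality between Monge's infimum and Kantorovich's minimum in optimal mass transportation, \emph{Ann. Inst. H. Poincar\'e Probab. Statist.} 43 (2007), 1--13.
\bibitem{RS} T. Rajala, T. Schultz, Optimal transport maps on Alexandrov spaces revisited, \emph{Manuscripta Math.} 169 (2022), 1--18; arXiv:1803.10023.
\bibitem{Vi} C. Villani, \emph{Optimal transport: old and new}, Springer, 2009.
\bibitem{Za} L. Zaj\'\i\v{c}ek, On the differentiation of convex functions in finite and infinite dimensional spaces, \emph{Czechoslovak Math. J.} 29 (1979), 340--348.
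\end{thebibliography}

\end{document}
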